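\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Asymptotically sharp bounds for highly regular embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $N(d,k)$ be the least $N$ for which some continuous map $\RR^d\to\RR^N$ is \emph{$k$-regular}, that is, takes linearly independent values at any $k$ distinct points. With $\alpha(k)$ the binary digit sum of $k$, we prove:
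\begin{quote}
\emph{For all $d\ge2$ and $k\ge1$ we have $N(d,k)\ge(1-\varepsilon(d))\,d\,(k-\alpha(k))$, where $\varepsilon(d)\to0$ as $d\to\infty$.}
\end{quote}
It follows that $N(d,k)\sim dk$ as $d,k\to\infty$. The best previous bound falls short of this by a factor of up to two.

Blagojevi\'c, L\"uck \& Ziegler stated the bound $d(k-\alpha(k))+\alpha(k)$, but their proof was later found to be invalid. We show that this bound is false for $k=4$ and every even $d$ that is not a power of $2$, so some error term is necessary. We also raise the best known lower bound for every $k\ge4$ and every $d$ that is not a power of $2$, determine $N(2^t+1,4)$, and obtain the asymptotics for $\ell$-skew embeddings.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A continuous map $\RR^d\to\RR^N$ is $k$-regular if its values at any $k$ distinct points are linearly independent. The problem of finding the least possible target dimension $N(d,k)$ goes back to Borsuk~\cite{borsuk}. Boltjanski\u{\i}, Ry\v{s}kov \& \v{S}a\v{s}kin~\cite{brs} proved $N(d,2\ell)\ge(d+1)\ell$. Cohen \& Handel~\cite{ch} for $d=2$, and Chisholm~\cite{chisholm} for $d$ any power of $2$, proved
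\begin{equation}\label{eq:blz}
N(d,k)\ge d(k-\alpha(k))+\alpha(k),
\end{equation}
where $\alpha(k)$ is the binary digit sum of $k$. In the other direction, Buczy\'nski, Januszkiewicz, Jelisiejew \& Micha{\l}ek~\cite{bjjm} showed that
\begin{equation}\label{eq:upper}
N(d,k)\le(d+1)(k-1)\ \text{ for }k\ge2,\qquad N(d,k)\le d(k-1)+1\ \text{ for }k\le9 .
\end{equation}

The main theorem of Blagojevi\'c, L\"uck \& Ziegler~\cite[Theorem~2.1]{blz} asserts \eqref{eq:blz} for all $d$. Together with Cohen and Crabb they later found that its proof rests on an incorrect intermediate result of Hung~\cite{hung}. Their corrected bound~\cite[Theorem~6.16]{book}, for $d=2^t+e$ with $t\ge1$ and $0\le e<2^t$, can be written as
\begin{equation}\label{eq:old}
N(d,k)\ge N_0(d,k):=2^t(k-\alpha(k))+\alpha(k)+e\,\alpha(\lfloor k/2\rfloor).
\end{equation}
To our knowledge this is the best bound so far; see also Karasev~\cite{karasev} and Frick \& Harrison~\cite{fh}. Its leading coefficient $2^t$ can be as small as $(d+1)/2$. Our main result, Theorem~\ref{thm:main}, closes this gap asymptotically, uniformly in $k$:
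\begin{quote}
\emph{There is an absolute constant $C$ such that for all $d\ge2$ and $k\ge1$}
\[
N(d,k)\ge\bigl(1-C\,2^{-\frac12\sqrt{\log_2d}}\,\bigr)\,d\,(k-\alpha(k)).
\]
\end{quote}
The error is much smaller if $k$ is fixed or is a power of $2$. Our constants are large, so this improves on \eqref{eq:old} only for large $d$. A separate argument covers small dimensions as well and gives Theorem~\ref{thm:small}:
\begin{quote}
\emph{If $d$ is not a power of $2$, then $N(d,k)\ge N_0(d,k)+\alpha(\lfloor k/4\rfloor)$. If moreover $d+1$ is a power of $2$, then $N(d,k)\ge5(d+1)\lfloor k/8\rfloor$.}
\end{quote}
The inequality \eqref{eq:blz} itself cannot be restored. For $k=4$ it reads $N(d,4)\ge3d+1$, and Theorem~\ref{thm:four} says:
\begin{quote}
\emph{If $d=2^t+1$, then $N(d,4)=3d+1$. If $d$ is even and not a power of $2$, then $N(d,4)\le3d$.}
\end{quote}
Finally, Theorem~\ref{thm:skew} shows that the least target dimension of an $\ell$-skew embedding of $\RR^d$ is asymptotic to $2d\ell$. We do not improve Chisholm's bound when $d$ is a power of $2$. For fixed $k\ge5$ that is not a power of $2$, a gap of order $d$ to \eqref{eq:upper} remains.

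\smallskip
The main technical point is to replace Stiefel--Whitney classes by Euler classes in Brown--Peterson theory, where an even binomial coefficient can still be an obstruction. Astey~\cite{astey} and Davis~\cite{davis} did this for bundles over a real projective space, which is the situation we meet for $4\le k\le7$. For general $k$ we need elementary abelian $2$-groups of arbitrary rank. We handle them by combining a theorem of Johnson \& Wilson~\cite{jw} with Drinfeld's ring of level structures~\cite{drinfeld}.

\section{$k$-regular maps}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and constants $C_k$ such that for all $d\ge2$ and $k\ge1$:
\begin{enumerate}[\rm(1)]
\item $N(d,k)\ge\bigl(1-C\,2^{-\frac12\sqrt{\log_2d}}\,\bigr)\,d\,(k-\alpha(k))$;
\item $N(d,k)\ge(d-C\log^3d)(k-1)$ if $k$ is a power of $2$;
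\item $N(d,k)\ge d(k-\alpha(k))-C_k\log d$.
\end{enumerate}
\end{theorem}

Comparison with \eqref{eq:upper} gives the asymptotics.

\begin{corollary}
We have $N(d,k)/(dk)\to1$ as $\min\{d,k\}\to\infty$. If $k$ is a fixed power of $2$, then $N(d,k)=(k-1)d+O(\log d)$.
\end{corollary}

\subsection{Definition and first reduction}

Let $F(\RR^d,\ell)$ be the space of ordered $\ell$-tuples of distinct points of $\RR^d$, and let $S(U)$ be the unit sphere of a Euclidean space $U$.

\begin{definition}[Test maps]
A \emph{test map of order $\ell$} is a continuous map
\[
\Phi\colon F(\RR^d,\ell)\times S\bigl((\RR^d)^\ell\bigr)\to\RR^N{\setminus}\{0\}
\]
that is invariant under simultaneous permutations of the points $\pi_i$ and the vectors $v_i$, and satisfies $\Phi(\underline\pi,-\underline v)=-\Phi(\underline\pi,\underline v)$.
\end{definition}

A test map gives test maps of all smaller orders: identify $\RR^d$ with an open ball and fix the surplus points outside it, with zero vectors.

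\begin{lemma}\label{lem:test}
A $2\ell$-regular map $f\colon\RR^d\to\RR^N$ gives a test map of order $\ell$ to $\RR^N{\setminus}\{0\}$.
\end{lemma}

\begin{proof}
Put $\delta=\frac13\min(\{1\}\cup\{|\pi_i-\pi_j|:i\ne j\})$ and
$\Phi=\sum_i\bigl(f(\pi_i+\delta v_i)-f(\pi_i-\delta v_i)\bigr)$.
The points $\pi_i\pm\delta v_i$ with $v_i\ne0$ are distinct, so $\Phi\neq0$.
\end{proof}

We will deduce Theorem~\ref{thm:main} from the following estimate.

\begin{theorem}\label{thm:tech}
Let $d\ge2$ and $\Lambda=\lceil\log_2d\rceil$. Let $\ell=2^m(2^{m_1}+\dots+2^{m_p})$ with $m\ge0$ and $\Lambda\ge m_1>\dots>m_p\ge0$. Put
\[
\rho=m_1+\dots+m_p,\qquad\sigma=\rho-m_p,\qquad r=m+\rho .
\]
If there is a test map of order $\ell$ to $\RR^N{\setminus}\{0\}$, then
\[
N\ge d(2\ell-2^mp)-100(\rho+3)^2\,2^{r+\sigma}\Lambda .
\]
\end{theorem}

\subsection{A topological criterion}

Let $V=\{\pm1\}^h$, with coordinate characters $\chi_1,\dots,\chi_h$. All representations of $V$ are complex. The \emph{level} of a character $\chi\ne1$ is the largest $j$ such that $\chi_j$ is a factor of $\chi$. Representations $U_1,\dots,U_h$ form a \emph{triangular system} if each $U_j$ is a non-empty sum of characters of level $j$. Then $V$ acts freely on $\prod_jS(U_j)$, because an element whose first coordinate $-1$ is in position $j$ acts on $U_j$ as $-1$.

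We use two published results.

\begin{enumerate}[(A)]
\item (Drinfeld~\cite[Proposition~4.3]{drinfeld}.) Let $G$ be the universal deformation of a formal group law of height $h$ over $\overline\FF_2$, and let $D$ be its ring of level-$2$ structures. Then $D$ is a complete regular local ring of dimension $h$ with residue field $\overline\FF_2$. There is a homomorphism $\chi\mapsto x_\chi$ from the character group of $V$ to the maximal ideal $(\mathfrak m,+_G)$ such that the $x_j:=x_{\chi_j}$ generate $\mathfrak m$ and $\prod_\chi(Y-x_\chi)$ divides $[2]_G(Y)$.
\item (Johnson \& Wilson~\cite[Corollary~3.3]{jw}; see the Appendix there for the prime $2$.) The cross product
\[
\widetilde\BP_*(\BB\ZZ/2)\otimes_{\BP_*}\dots\otimes_{\BP_*}\widetilde\BP_*(\BB\ZZ/2)\longrightarrow\BP_*(\BB V),
\]
with $h$ factors on the left, is injective.
\end{enumerate}

Both series in (A) have Weierstrass degree $2^h$, so their quotient is a unit. Comparing linear terms gives
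\begin{equation}\label{eq:two}
2=\text{unit}\cdot\prod_{\chi\ne1}x_\chi\quad\text{in }D .
\end{equation}
For a representation $U$ let $e(U)\in D$ be the product of the $x_\chi$ over the characters in $U$, with multiplicity.

The associated graded ring of $D$ is $\overline\FF_2[X_1,\dots,X_h]$. The initial form of $x_\chi$ is the sum of those $X_j$ for which $\chi_j$ is a factor of $\chi$. For $0\ne a\in D$ let $\lm(a)$ be the leading monomial of the initial form of $a$, in the lexicographic order with $X_h>\dots>X_1$. This function is multiplicative, so
\begin{equation}\label{eq:lm}
\lm(2)=\prod_jX_j^{2^{j-1}},\qquad\lm(e(U_j))=X_j^{\dim U_j}
\end{equation}
for every triangular system.

\begin{lemma}\label{lem:lm}
For a triangular system, $e(U_1),\dots,e(U_h)$ is a regular sequence in any order. If $a\neq0$ lies in the ideal it generates, then $\lm(a)$ is divisible by $X_j^{\dim U_j}$ for some $j$.
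\end{lemma}

\begin{proof}
The initial forms of the $e(U_j)$ have pairwise coprime leading monomials, so they are a Gr\"obner basis and a regular sequence. Being a regular sequence, they generate the ideal of all initial forms of elements of $(e(U_1),\dots,e(U_h))$. This gives the second claim. It also shows that the $e(U_j)$ are a system of parameters of the regular local ring $D$, which gives the first.
\end{proof}

\begin{lemma}\label{lem:BU}
Let $U_1,\dots,U_h$ be a triangular system and $W$ a representation. If there is a $V$-equivariant map $\prod_jS(U_j)\to W{\setminus}\{0\}$, then $e(W)\in(e(U_1),\dots,e(U_h))$.
\end{lemma}

\begin{proof}
The graded ring $R=\BP^*[[t_1,\dots,t_h]]$ acts on $\BP_*(\BB V)$ by cap product, with $t_j$ the Euler class of $\chi_j$. Represent Euler classes by the usual products $\tilde e(U)\in R$ of formal sums of the $t_j$. Choosing $G$ to be $2$-typical, we get a ring homomorphism $\phi\colon R\to D$ with $\phi(t_j)=x_j$ and $\phi(\tilde e(U))=e(U)$.

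The closed stably complex manifold $(\prod_jS(U_j))/V$ defines a class $[\underline U]\in\BP_*(\BB V)$. The equivariant map gives a nowhere zero section over this manifold, so $\tilde e(W)\cap[\underline U]=0$. Hence it suffices to prove, for homogeneous $c\in R$, that
\begin{equation}\label{eq:ann}
c\cap[\underline U]=0\quad\Longrightarrow\quad\phi(c)\in(e(U_1),\dots,e(U_h)).
\end{equation}
We use induction on the number of $j$ for which $U_j$ is not a multiple of $\chi_j$.

Suppose first that $U_j=n_j\chi_j$ for all $j$. Recall that $\widetilde\BP_*(\BB\ZZ/2)$ is generated by the classes $\beta_n=[\RP^{2n-1}]$, $n\ge1$. Here $t\cap\beta_n=\beta_{n-1}$ with $\beta_0=0$, and the defining relations are $[2](t)\cap\beta_{n+1}=0$. Since $[2]_G(x_j)=0$, the assignment $\beta_{n_1}\otimes\dots\otimes\beta_{n_h}\mapsto\prod_jx_j^{-n_j}$ defines an $R$-linear map from the tensor product in (B) to
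\[
D\bigl[\textstyle\prod_jx_j^{-1}\bigr]\Big/\sum_iD\bigl[\textstyle\prod_{j\ne i}x_j^{-1}\bigr].
\]
If $c\cap[\underline U]=0$, then by (B) the element $c$ kills $\beta_{n_1}\otimes\dots\otimes\beta_{n_h}$. So $\phi(c)\prod_jx_j^{-n_j}$ vanishes in this quotient. As $x_1,\dots,x_h$ is a regular sequence, this means $\phi(c)\in(x_1^{n_1},\dots,x_h^{n_h})$.

Otherwise let $j$ be the first index for which $U_j$ is not a multiple of $\chi_j$, and write $U_i=n_i\chi_i$ for $i<j$. The element $t_j^{\dim U_j}-\tilde e(U_j)$ lies in $(t_1,\dots,t_{j-1})$. Taking a high power of it, we find $n\geq1$ and a homogeneous $a\in R$ with
\[
t_j^n\equiv a\,\tilde e(U_j)\pmod{t_1^{n_1},\dots,t_{j-1}^{n_{j-1}}}.
\]
Let $\underline U'$ and $\underline U''$ arise by replacing $U_j$ with $n\chi_j$ and with $U_j\oplus n\chi_j$, respectively. The manifolds for $\underline U$ and $\underline U'$ are transverse zero sets of the two projections on the manifold for $\underline U''$. Also $t_i^{n_i}$ kills $[\underline U'']$ for $i<j$. Therefore
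\[
[\underline U]=t_j^n\cap[\underline U'']=a\,\tilde e(U_j)\cap[\underline U'']=a\cap[\underline U'].
\]
Put $J=(e(U_i):i\ne j)$. If $c\cap[\underline U]=0$, induction gives
\[
\phi(c)\phi(a)\in J+(x_j^n)=J+(\phi(a)e(U_j)).
\]
By Lemma~\ref{lem:lm}, $x_j^n$ is not a zero divisor modulo $J$, so neither is its factor $\phi(a)$. Cancelling $\phi(a)$ proves \eqref{eq:ann}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}

Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$. We first locate some local minima of the valuation of binomial coefficients.

\begin{lemma}\label{lem:carry}
Let $l\ge1$ and $i\ge0$ satisfy $\nu(l)<\nu(i)$. Let $l'\geq1$ and $i'\ge0$ satisfy $|l'-l|+|i'-i|<2^{\nu(l)}$. Then $\nu\binom{-l'}{i'}\ge\nu\binom{-l}{i}$, and the inequality is strict if $l'=l$ and $i'\ne i$.
\end{lemma}

\begin{proof}
By Kummer's theorem, $\nu\binom{-l}{i}=\nu\binom{l-1+i}{i}$ counts the powers $P\ge2$ of $2$ at which there is a carry, that is, $((l-1)\bmod P)+(i\bmod P)\ge P$.

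Put $Q=2^{\nu(l)}$ and suppose that there is a carry at $P$. Then $i\bmod P$ is a non-zero multiple of $2Q$, so $P>2Q$ and $l\bmod P$ is an odd multiple of $Q$. Both residues lie in $[Q,P-Q]$, and their sum is at least $P+Q$. After changes of total size at most $Q-1$ they stay in $[1,P-1]$, with sum at least $P+1$. So the carry persists for $(l',i')$.

If $l'=l$ and $i'\ne i$, then $Q\nmid i'$, and there is a new carry at $P=Q$.
\end{proof}

\noindent\textbf{Step 1: The representations and the parameters.}
Put $h=r+1$. Split $\{m+1,\dots,r\}$ into consecutive blocks of sizes $m_1,\dots,m_p$, and let $T_t$ be the union of $\{1,\dots,m\}$ and the $t$-th block. For $j\in T_t$ put
\[
T(j)=\{i\in T_t:i<j\},\qquad w_j=2^{|T(j)|},\qquad\ell_j=\sum_{t'\,:\,j\in T_{t'}}2^{|T_{t'}|};
\]
these do not depend on the choice of $t$. Directly from the definitions,
\begin{equation}\label{eq:basic}
1\le\frac{2^{j-1}}{w_j}\le2^\sigma,\qquad r-\sigma\le\nu(\ell_j)\le r,\qquad\sum_{j>m}w_j=\ell-2^mp,\qquad\ell<2^{r+1}.
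\end{equation}
Let $A_T$ be the group generated by the $\chi_i$ with $i\in T$. Define a triangular system by
\[
U_j=\bigoplus_{\chi\in A_{T(j)}}\chi_j\chi\quad(j\le r),\qquad U_h=\bigoplus_{t=1}^p\bigoplus_{\chi\in A_{T_t}}\chi_h\chi .
\]
Thus $\dim U_j=w_j$ and $\dim U_h=\ell$.

Put $\kappa=2\Lambda(\rho+1)$. Let $q$ be the power of $2$ with $6\cdot2^\sigma\kappa\le q<12\cdot2^\sigma\kappa$, and put $B=2^{r+1}q$ and $b=2^r\kappa$. We will show that
\begin{equation}\label{eq:goal}
N\ge d(2\ell-2^mp)-2(\rho+4)B .
\end{equation}
This suffices, since $2(\rho+4)B<96(\rho+1)(\rho+4)2^{r+\sigma}\Lambda$. If $q>d/2$, the right-hand side of \eqref{eq:goal} is negative. So assume $q\le d/2$.

Let $n$ be the largest odd multiple of $q$ with $n\le d/2$. For $j\le m$ put $i_j^*=0$. For $m<j\le r$ let $i_j^*$ be the largest integer with $i_j^*\le d/2-q$ and $B\mid w_ji_j^*$. Finally, put
\[
a_j=i_j^*+\frac{2^{j-1}\kappa}{w_j}\le\frac d2,\qquad M=n\ell+\sum_{j=1}^rw_ji_j^*-b .
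\]
By \eqref{eq:basic},
\[
M\ge(\tfrac d2-2q)\ell+(\tfrac d2-q)(\ell-2^mp)-\rho B-b\ge\tfrac d2(2\ell-2^mp)-(\rho+4)B .
\]
So we may assume $N\le2M$ and seek a contradiction.

\medskip\noindent\textbf{Step 2: The equivariant map.}
Write $z=x_h$. We claim that
\begin{equation}\label{eq:member}
2^{\rho+1}z^M\in\bigl(e(U_1)^{a_1},\dots,e(U_r)^{a_r},e(U_h)^n\bigr).
\end{equation}
The configurations used below are made of Hung's epicycles~\cite{hung,book}, placed around centres in general position. Forcing non-negative functions to be equal is the constraint trick of~\cite{bfz}.

Let $X=\prod_{j\le r}S(a_jU_j)\times S(nU_h)$. We view a point of $a_jU_j$ as a family of vectors $\xi_{j,\eta}\in\CC^{a_j}\subseteq\RR^d$ indexed by $\eta\in\{\pm1\}^{T(j)}$. Likewise a point of $nU_h$ is a family of $\ell$ vectors $v_{t,\epsilon}\in\CC^n\subseteq\RR^d$ with $\epsilon\in\{\pm1\}^{T_t}$. An element $g\in V$ acts by
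\[
(g\xi)_{j,g\eta}=g_j\xi_{j,\eta},\qquad(gv)_{t,g\epsilon}=g_hv_{t,\epsilon}.
\]

Suppose $m\ge1$, and consider families $(o_\eta)$ of points of $\RR^d$ indexed by $\eta\in\{\pm1\}^m$. Those in which \emph{every} point coincides with another one form a finite union of linear subspaces of codimension at least $2^{m-1}d$. The free $\{\pm1\}^m$-manifold $\prod_{j\le m}S(a_jU_j)$ has dimension less than $2^{m+1}\kappa<2^{m-1}d$. By general position it has an equivariant map $(o_\eta)$ to the complement of that union. If $m=0$, take the single point $o=0$. In both cases the functions
\[
\psi_\eta=\min\bigl(\{1\}\cup\{|o_\eta-o_{\eta'}|:\eta'\ne\eta\}\bigr)
\]
have no common zero on $X$.

Take the family $(\psi_\eta)_\eta$ and the $\rho$ families $(|\xi_{j,\eta}|)_\eta$, $m<j\le r$, each modulo constant families. Together they define an equivariant map $X\to W'$. Here $W'$ is a sum of $\rho+1$ representations, each a sum of distinct non-trivial characters. By \eqref{eq:two}, $e(W')$ divides $2^{\rho+1}$.

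On the zero set $X_0$ of this map the $\psi_\eta$ have a common value $\psi>0$, and all $\xi_{j,\eta}$ with $j>m$ are non-zero. Fix a unit vector $\mathbf e\in\RR^d$ and define on $X_0$
\[
\pi_{t,\epsilon}=o_{\epsilon|\{1,\dots,m\}}+\frac{\psi}{3p}\Bigl(t\,\mathbf e+\sum_{j\in T_t,\ j>m}4^{-j}\epsilon_j\frac{\xi_{j,\epsilon|T(j)}}{|\xi_{j,\epsilon|T(j)}|}\Bigr).
\]
These $\ell$ points are distinct. Indeed, each is at distance less than $\psi/2$ from its centre. Points with the same centre and different $t$ differ because $\sum_j4^{-j}\le1/3$. For the same centre and the same $t$, the first $j$ at which the signs differ contributes $2\cdot4^{-j}$ to the difference of the brackets, and the later terms contribute less.

We have $\pi_{t,g\epsilon}(g\xi)=\pi_{t,\epsilon}(\xi)$. Hence $\Phi(\underline\pi,\underline v)$ is a nowhere zero equivariant map $X_0\to\RR^N\subseteq M\chi_h$. Extend it equivariantly over $X$, by the Tietze theorem and averaging. The resulting map $X\to W'\oplus M\chi_h$ has no zero, and Lemma~\ref{lem:BU} gives \eqref{eq:member}.

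\medskip\noindent\textbf{Step 3: An expansion with integer coefficients.}
Put $z_T=\prod_{\chi\in A_T}x_{\chi_h\chi}$, so that $z_\emptyset=z$ and $e(U_h)=\prod_tz_{T_t}$. For $j\le r$ put $y_j=\prod_{\chi\in A_{T(j)}}x_{\chi_h\chi_j\chi}-z_{T(j)}$. Then
\begin{equation}\label{eq:quad}
z_{T(j)\cup\{j\}}=z_{T(j)}\,(z_{T(j)}+y_j).
\end{equation}

The element $y_j$ is a unit multiple of $e(U_j)$. To see this, note that the factors $x_{\chi_j\chi}$ of $e(U_j)$ are pairwise non-associate primes of $D$. Modulo any one of them the two products defining $y_j$ have the same factors. So $e(U_j)$ divides $y_j$. Moreover, the initial forms $\bar x_\chi$ for $\chi\in A_{T(j)}$ are an $\FF_2$-vector space, so the polynomial $\prod_\chi(Y+\bar x_\chi)$ is additive in $Y$. It follows that $y_j$ and $e(U_j)$ have the same initial form, and the quotient is a unit.

Let $\bar D=D/(y_1^{a_1},\dots,y_r^{a_r})$. By Lemma~\ref{lem:lm} it embeds in $\bar D[z^{-1}]$. There the $y_j$ are nilpotent, and \eqref{eq:quad} gives
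\[
z_{T(j)\cup\{j\}}^{-l}=\sum_{0\le i<a_j}\binom{-l}{i}\,y_j^{\,i}\,z_{T(j)}^{-2l-i}.
\]
Apply this for $j=r,r-1,\dots,1$. With $I=(i_1,\dots,i_r)$ ranging over $0\le i_j<a_j$, we obtain
\[
e(U_h)^{-n}=\sum_Ic_I\,y^Iz^{-L(I)},\qquad c_I=\prod_{j=1}^r\binom{-l_j(I)}{i_j},
\]
where counting degrees shows that
\begin{equation}\label{eq:l}
L(I)=n\ell+\sum_jw_ji_j,\qquad2w_j\,l_j(I)=n\ell_j+\sum_{j'\,:\,j\in T(j')}w_{j'}i_{j'} .
\end{equation}

By \eqref{eq:member} we have $2^{\rho+1}z^Me(U_h)^{-n}\in\bar D$. The terms with $L(I)\le M$ lie in $\bar D$ individually. Discarding them and multiplying by $z^K$ for a large $K$, we find in $D$ that
\begin{equation}\label{eq:sigma}
\Sigma:=2^{\rho+1}\sum_{I\,:\,L(I)>M}c_I\,y^Iz^{K+M-L(I)}\in\bigl(e(U_1)^{a_1},\dots,e(U_r)^{a_r},z^K\bigr).
\end{equation}
The index $I^*=(i_1^*,\dots,i_r^*)$ occurs in this sum, because $L(I^*)=M+b$.

\medskip\noindent\textbf{Step 4: The term $I^*$ dominates.}
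We show that $\nu(c_I)>\nu(c_{I^*})$ for every other index $I$ in \eqref{eq:sigma}. Put $\delta_j=i_j-i_j^*$ and $l_j^*=l_j(I^*)$. The condition $i_j<a_j$ says $w_j\delta_j<2^{j-1}\kappa$, so the positive terms $w_j\delta_j$ sum to less than $b$. The condition $L(I)>M$ says $\sum_jw_j\delta_j>-b$. Hence $\sum_jw_j|\delta_j|<3b$.

By \eqref{eq:l} we have $2w_jl_j^*\equiv n\ell_j\pmod B$. Since $n$ is an odd multiple of $q$, \eqref{eq:basic} yields
\[
2^{r-\sigma}q\le2w_j\,2^{\nu(l_j^*)}\le B/2 .
\]
As $B\mid w_ji_j^*$, the upper estimate gives $\nu(l_j^*)<\nu(i_j^*)$. The lower estimate and \eqref{eq:l} give
\[
w_j\bigl(|l_j(I)-l_j^*|+|\delta_j|\bigr)\le\sum_{j'}w_{j'}|\delta_{j'}|<3b\le2^{r-\sigma-1}q\le w_j2^{\nu(l_j^*)}.
\]
So Lemma~\ref{lem:carry} applies to every factor of $c_I$. For the largest $j$ with $\delta_j\ne0$ we have $l_j(I)=l_j^*$, and there the inequality is strict.

\medskip\noindent\textbf{Step 5: The contradiction.}
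The factors of $c_{I^*}$ with $j\le m$ equal $1$. For $j$ in the $t$-th block, \eqref{eq:l} gives $w_j(l_j^*+i_j^*)\le d\,2^{m+m_t}$. Since $w_j\ge2^m$, we get $l_j^*+i_j^*\le4^\Lambda$, so there are at most $2\Lambda-1$ carries. Consequently
\[
\mu:=\nu(c_{I^*})+\rho+1\le2\Lambda\rho+1<\kappa .
\]

All the elements $y^Iz^{K+M-L(I)}$ have the same $\mathfrak m$-adic order $K+M-n\ell$, and $2\in\mathfrak m$. By Step~4 the term $I^*$ alone has the smallest order in $\Sigma$. Thus $\Sigma\ne0$, and by \eqref{eq:lm}
\[
\lm(\Sigma)=X_h^{\,K-b+2^r\mu}\prod_{j=1}^rX_j^{\,w_ji_j^*+2^{j-1}\mu}.
\]
Since $\mu<\kappa$, the exponent of $X_h$ is less than $K$, and the exponent of $X_j$ is less than $w_ja_j$. By Lemma~\ref{lem:lm} this contradicts \eqref{eq:sigma}. Theorem~\ref{thm:tech} is proved.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:deduce}

The case $k=1$ is trivial. For $k\ge2$ put $\ell_0=\lfloor k/2\rfloor$, so that $k-\alpha(k)=2\ell_0-\alpha(\ell_0)\ge\ell_0$. We use only that there is a test map of order $\ell_0$ to $\RR^N{\setminus}\{0\}$. By Lemma~\ref{lem:test} this holds for $N=N(d,k)$.

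(3) We may assume $d\ge k$. Apply Theorem~\ref{thm:tech} to $\ell=\ell_0$ with $m=0$ and $p=\alpha(\ell_0)$.

(2) Write $\ell=\ell_0=2^r$. Take $p=1$, $m_1=\min\{r,\Lambda\}$ and $m=r-m_1$. Then $\sigma=0$, $\rho\le\Lambda$ and $2^md\le d+\ell$. Hence $N\ge d(k-1)-\ell-1600\Lambda^3\ell$.

(1) Put $s=\lfloor\sqrt{\log_2d}\rfloor$. Let $m\ge0$ be minimal with $\ell_0<2^{m+s}$, and let $\ell=2^m\lfloor\ell_0/2^m\rfloor$. Then $m_1<s$, $p\le s$ and $\rho\le s(s-1)/2\le\Lambda$. In particular
\[
2^{r+\sigma}\le2^m2^{s^2-s}\le2^{-s}d\,\ell_0 .
\]
If $m=0$, then $2\ell-2^mp=k-\alpha(k)$. If $m>0$, then $2^m\le2^{1-s}\ell_0$, and so $2\ell-2^mp\ge2\ell_0-(2s+4)2^{-s}\ell_0$. In both cases Theorem~\ref{thm:tech} gives
\[
N\ge\bigl(1-(2s+4+1600\Lambda^3)2^{-s}\bigr)\,d\,(k-\alpha(k)),
\]
which implies (1).\qed

\section{$k$-regular maps in a fixed dimension}

We now improve \eqref{eq:old} for every $k\ge4$ and every $d$ not covered by Chisholm's theorem.

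\begin{theorem}\label{thm:small}
Let $d=2^t+e$ with $1\le e<2^t$. Then $N(d,k)\ge N_0(d,k)+\alpha(\lfloor k/4\rfloor)$. If $e=2^t-1$, then also $N(d,k)\ge5(d+1)\lfloor k/8\rfloor$.
\end{theorem}

For $\RR^3$ this raises the coefficient of $k$ from $2$ to $5/2$. The table shows some values given by this theorem, Theorem~\ref{thm:four} and \eqref{eq:upper}.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$(d,k)$&$(3,4)$&$(5,4)$&$(6,4)$&$(9,4)$&$(3,8)$&$(7,8)$\\\hline
$N_0(d,k)$&8&14&15&26&16&32\\
new lower bound&10&16&16&28&20&40\\
upper bound&10&16&18&28&22&50\\\hline
\end{tabular}
\end{center}

\subsection{A topological criterion}

As in \cite{brs,fh}, we work with linear combinations of values of the map. The gain comes from allowing the points to collide.

For a finite free $\ZZ/2$-complex $X$ let $w\in H^1(X/(\ZZ/2);\FF_2)$ classify the double cover, and let $\ind X$ be the least $n$ with $w^n=0$.

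\begin{definition}[Families]
A \emph{$k$-family} is such a complex $X$ with an odd, weakly continuous map $x\mapsto\mu_x$ to the non-zero signed measures on $\RR^d$ supported on at most $k$ points. Supports and total variations are required to be uniformly bounded. Let $\iota(k)$ be the largest index of a $k$-family.
\end{definition}

If $f\colon\RR^d\to\RR^N$ is $k$-regular, then $x\mapsto\int f\,d\mu_x$ is an odd map $X\to\RR^N{\setminus}\{0\}$. Hence $N(d,k)\ge\iota(k)$.

\begin{lemma}\label{lem:join}\
\begin{enumerate}[\rm(1)]
\item $\ind(X*X')\ge\ind X+\ind X'$, and $\iota(k+k')\ge\iota(k)+\iota(k')$.
\item If $1\le n\le\iota(k)$, $0\le i<d$ and $\binom{n-1+i}{i}$ is odd, then $\iota(2k)\ge2n+i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translating two families far apart and taking convex combinations makes $X*X'$ a $(k+k')$-family. Translating two copies of $X$ by $\pm R\theta$, with $\theta\in S^{d-1}$ and $R$ large, makes $S^{d-1}\times_{\ZZ/2}(X*X)$ a $2k$-family. Here the quotient is by $\theta\mapsto-\theta$ combined with exchanging the two copies.

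To bound the indices we use cellular chains modulo $2$, as in~\cite{walker}. Let $\tau$ be the involution, and suppose $w^{n-1}\ne0$. Lift a cycle on which $w^{n-1}$ is non-zero to a chain $c_{n-1}$ of $X$, and solve $\partial c_j=(1+\tau)c_{j-1}$ downwards. By the Gysin sequence $c_0$ has augmentation $1$. So the $c_j$ define an equivariant augmented chain map $C_*(S^{n-1})\to C_*(X)$. Conversely, an equivariant augmented chain map $C_*(Y)\to C_*(Y')$ of free complexes preserves the classes $w^j$, by comparison with a free resolution. It therefore forces $\ind Y\le\ind Y'$.

The augmented chain complex of a join is the shifted tensor product of those of its factors, so such chain maps pass to both constructions. This reduces the estimates to spheres, where (1) is clear. In (2) we get the sphere bundle of $\RR^n\oplus n\gamma$ over $\RP^{d-1}$, with $\gamma$ the tautological line bundle. On its projectivization $w^{2n-1+i}$ pushes forward to $\overline w_i(n\gamma)=\binom{n-1+i}{i}w_1(\gamma)^i\ne0$.
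\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:Z}

\noindent\textbf{Step 1: Four points.}
Identify $\RR^{2^t+1}\subseteq\RR^d$ with the real binary forms of degree $2^t$, and put
\[
T=\{(u,v)\in\RR^{2^t+1}\times\RR^{2^t+1}:u\perp v,\ |u|^2+|v|^2=1\}.
\]
The coordinates $a=u+v$, $b=u-v$ identify $T$ with $S^{2^t}\times S^{2^t}$. Let $Z$ be the quotient of $T$ by the independent sign changes of $u$ and $v$. Exchanging $u$ and $v$ is a free involution of $Z$.

Its orbit space is the symmetric square of $\RP^{2^t}$, a mod $2$ pseudomanifold of dimension $2^{t+1}$. The odd map $u^2-v^2=ab$ induces a map from it to $\RP^{2^{t+1}}$. A form with $2^{t+1}$ distinct real roots is a regular value with $\frac12\binom{2^{t+1}}{2^t}$ preimages, and this number is odd. Hence $\ind Z=2^{t+1}+1$. (The multiplication map is Hopf's~\cite{hopf}. The cohomology of this symmetric square was used as an obstruction by Gonz\'alez~\cite{gonzalez}.)

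Regard $S^d*T$ as the set of unit vectors $(\lambda,c,u,v)$ with $\lambda\in\RR$, $c\in\RR^d$ and $u\perp v$. Consider the measure
\begin{equation}\label{eq:family}
2^{\lambda}(\delta_{c+u}+\delta_{c-u})-2^{-\lambda}(\delta_{-c+v}+\delta_{-c-v}).
\end{equation}
If it vanished, comparing masses and barycentres would give $\lambda=0$ and $c=0$. Then $u=\pm v$, and so $u=v=0$. Thus \eqref{eq:family} makes $S^d*Z$ a $4$-family, and
\[
\iota(4)\ge\ind(S^d*Z)\ge d+2^{t+1}+2 .
\]

\noindent\textbf{Step 2: Powers of two.}
We show $\iota(2^j)\ge n_j:=(2^j-1)2^t+e+2$ for all $j\ge2$. Step~1 is the case $j=2$.

If $e\le2^t-2$, then $i=2^t-e-2$ and $n_j-1$ have no binary digit $1$ in common. Lemma~\ref{lem:join}(2) gives $\iota(2^{j+1})\ge2n_j+i=n_{j+1}$.

If $e=2^t-1$, then $n_j=2^{j+t}+1$, and $i=0$ suffices. In this case we may also take $n=n_2=2d+3$ and $i=d-1$, which gives $\iota(8)\ge5(d+1)$.

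\medskip\noindent\textbf{Step 3: General $k$.}
The family $\{\pm\delta_0\}$ shows $\iota(1)\ge1$, and Lemma~\ref{lem:join}(2) gives $\iota(2)\ge d+1$. Adding our bounds over the binary expansion of $k$, by Lemma~\ref{lem:join}(1), proves the first assertion. Adding $\lfloor k/8\rfloor$ copies of the bound for $\iota(8)$ proves the second.\qed

\section{$4$-regular maps}

Here we find new exact values of $N(d,4)$, and counterexamples to \eqref{eq:blz}.

\begin{theorem}\label{thm:four}\
\begin{enumerate}[\rm(1)]
\item If $d=2^t+1$ with $t\ge1$, then $N(d,4)=3d+1$.
\item If $d$ is even and not a power of $2$, then there is a $4$-regular map $\RR^d\to\RR^{3d}$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:four}\,(1)}

The argument is modelled on the non-embedding of $\RP^{2^t+1}$ in $\RR^{2^{t+1}}$; see Levine~\cite{levine}. By \eqref{eq:upper} it suffices to exclude a $4$-regular map $f\colon\RR^d\to\RR^{3d}$. Integrating such an $f$ against \eqref{eq:family} and normalizing gives an odd map $g\colon S^d*Z\to S^{3d-1}$.

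Since $2^t$ is even, the sign changes preserve the orientation of $T=S^{2^t}\times S^{2^t}$. They act freely outside a set of codimension $2^t\ge2$. So $S^d*Z$ is an oriented pseudomanifold of dimension $3d-1$ with connected regular part, and the projection $S^d*T\to S^d*Z$ has degree $4$. By Section~\ref{sec:Z} we have $w^{3d-1}\ne0$ for $S^d*Z$, so naturality of the transfer shows that $g$ has odd degree. Hence the composite $S^d*T\to S^{3d-1}$ is not null-homotopic.

Now, for $0\le s\le\frac12$, replace $\delta_{c+u}+\delta_{c-u}$ in \eqref{eq:family} by
\[
(1+s)\delta_{c+(1-s)u}+(1-s)\delta_{c-(1+s)u},
\]
which has the same mass and barycentre. For $s>0$ its two weights are unequal. The resulting measure then vanishes only at $(\lambda,c,u,v)=0$, even without the condition $u\perp v$. So the composite is homotopic to a map that extends over the whole unit sphere $S^{3d}$. As $S^d*T$ is a proper subset of this sphere, the composite is null-homotopic, a contradiction.\qed

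\subsection{A local criterion}

Following \cite{bjjm}, we construct maps on a small ball by studying limits of shrinking configurations. A third-order condition like (ii) below was used by Norfolk~\cite{norfolk} for totally skew embeddings.

\begin{lemma}\label{lem:local}
Let $Q\colon\RR^d\times\RR^d\to\RR^m$ be symmetric bilinear, and let $C\colon\RR^d\to\RR^m$ be a homogeneous cubic map. Assume that
\begin{enumerate}[\rm(i)]
\item $Q(v,w)\ne0$ and $Q(v,v)+Q(w,w)\ne0$ for all non-zero $v,w$;
\item $C(v)\ne Q(v,w)$ for all $v\ne0$ and all $w$.
\end{enumerate}
Then $f(x)=(1,x,Q(x,x)+C(x))$ is $4$-regular on some open ball about $0$. In particular $N(d,4)\le1+d+m$.
\end{lemma}

\begin{proof}
Otherwise there are non-zero measures $\mu_j$ with $\int f\,d\mu_j=0$, each supported on four points, where the points tend to $0$. View them as functionals on polynomials. They are non-zero on the polynomials of degree at most $3$, and we normalize them to have norm $1$ there.

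For a linear form $\theta$, the product $\prod_{i=1}^4(\theta-\theta(x_i))$ vanishes at the four points $x_i$. By induction on $s$ this gives $\mu_j(\theta^s)\to0$ for all $s\ge4$. Hence a subsequence converges to a functional $\mu\ne0$ that kills $f$ and all forms of degree other than $2$ and $3$. The bilinear form $H(a,b)=\mu(ab)$ on polynomials has rank at most $4$.

Suppose that $\mu$ kills all cubic forms. The pairing of constants with quadratic forms contributes $2$ to the rank of $H$. So the second moment of $\mu$ is a non-zero symmetric tensor of rank at most $2$. It equals $vw$ or $\pm(v^2+w^2)$ with $v,w\ne0$, and $\mu(f)=0$ contradicts (i).

Otherwise $\mu(\theta^3)=1$ for some linear form $\theta$, and $H$ is non-degenerate on the span of $1,\theta,\theta^2,\theta^3$. The radical of $H$ is therefore an ideal with quotient $\RR[\theta]/(\theta^4)$, and $\mu$ vanishes on it. The coordinates are nilpotent in the quotient, so there $x=v\theta+w\theta^2+w'\theta^3$ with $\theta(v)=1$. Then
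\[
0=\mu\bigl(Q(x,x)+C(x)\bigr)=Q\bigl(v,\mu(\theta^2)v+2w\bigr)+C(v),
\]
which contradicts (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}\,(2)}

Write $d=2n$, and let $q$ be the power of $2$ with $q<n<2q$. Identify $\RR^d$ with the complex polynomials $v=\sum_{i<n}v_iY^i$. Let $\langle\cdot,\cdot\rangle$ be the real inner product of coefficient vectors, with norm $|\cdot|$. The real-linear map
\[
L(v)=\frac{v-v_0}{Y}+\bar v_0Y^{2q-1}
\]
takes values in the polynomials of degree at most $2n-2$. Put $S=\{(v,w):|v|=1,\ L(v)=vw\}$ and
\[
A(v,w)=\bigl(v_q,\ \bar v_0v_1v_{q-1},\ v_0w_{q-1}+v_{q-1}w_0\bigr)\in\CC^3 .
\]

\noindent\textbf{Step 1: The set $S$ is bounded, and $A(S)$ is finite and avoids $0$.}
The equation $L(v)=vw$ says $v\cdot(1-Yw)=v_0-\bar v_0Y^{2q}$, so $v_0\ne0$ on $S$. Choose $\tau$ with $v_0\tau^q=|v_0|$, and write $v=v_0\,g(\tau Y)$ and $1-Yw=h(\tau Y)$. Then
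\[
gh=1-Y^{2q},\qquad g_0=h_0=1,\qquad\deg g<2q,\qquad\deg h<2q .
\]
There are finitely many such pairs $(g,h)$, so $S$ is bounded. Using $|v_0|=1/|g|$ and $h_1=-g_1$, we compute
\[
A(v,w)=\bigl(|g|^{-1}g_q,\ |g|^{-3}g_1g_{q-1},\ |g|^{-1}(g_1g_{q-1}-h_q)\bigr).
\]
Thus $A(S)$ is finite, and $A(v,w)=0$ would force $g_q=h_q=0$.

However, one of $g,h$ has degree $j$ with $q\le j<2q$. Its coefficient of $Y^q$ is a sum of $\binom jq$ roots of unity of order dividing $2q$, and $\binom jq$ is odd. Such a sum is non-zero, as the ring homomorphism $\ZZ[\zeta]/(\zeta^q+1)\to\FF_2$ shows.

\medskip\noindent\textbf{Step 2: The map.}
Choose a real-linear form $\lambda\colon\CC^3\to\RR$ without zeros on $A(S)$. Then choose $\varepsilon>0$ with $\varepsilon|\langle v,w\rangle|<|\lambda(A(v,w))|$ on $S$. Define maps to $\CC^{2n-1}\times\RR=\RR^{2d-1}$ by
\begin{align*}
Q(v,w)&=\bigl(vw,\ \varepsilon\langle v,w\rangle-\lambda(0,0,v_0w_{q-1}+v_{q-1}w_0)\bigr),\\
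C(v)&=\bigl(|v|^2L(v),\ \lambda(|v|^2v_q,\bar v_0v_1v_{q-1},0)\bigr).
\end{align*}
For non-zero $v,w$ we have $vw\ne0$. If $v^2+w^2=0$, then $w=\pm\sqrt{-1}\,v$, and the last coordinate of $Q(v,v)+Q(w,w)$ is $2\varepsilon|v|^2\ne0$. This proves (i).

For (ii) we may assume $|v|=1$. Then $C(v)=Q(v,w)$ means that $(v,w)\in S$ and $\lambda(A(v,w))=\varepsilon\langle v,w\rangle$, which we have excluded. Lemma~\ref{lem:local} gives $N(d,4)\le3d$.\qed

\section{$\ell$-skew embeddings}

A smooth embedding $f\colon\RR^d\to\RR^N$ is \emph{$\ell$-skew} if its affine tangent spaces at any $\ell$ distinct points are affinely independent; see Ghomi \& Tabachnikov~\cite{gt} and Stojanovi\'c~\cite{stojanovic}. Let $N^{\mathrm{sk}}(d,\ell)$ be the least possible $N$. The bound stated in \cite[Theorem~3.1]{blz}, and revised in \cite{book}, is
\[
N^{\mathrm{sk}}(d,\ell)\ge2^{\lfloor\log_2d\rfloor+1}(\ell-\alpha(\ell))+(d+1)\alpha(\ell)-1 .
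\]
For large $d$ and $\ell$ the next theorem exceeds even this original statement, by a factor of up to two.

\begin{theorem}\label{thm:skew}
The three lower bounds that Theorem~\ref{thm:main} gives for $N(d,2\ell)$ also hold for $N^{\mathrm{sk}}(d,\ell)$. Moreover, $N^{\mathrm{sk}}(d,\ell)/(2d\ell)\to1$ as $\min\{d,\ell\}\to\infty$.
\end{theorem}

\begin{proof}
If $f$ is $\ell$-skew, then $\Phi(\underline\pi,\underline v)=\sum_idf_{\pi_i}(v_i)$ is a test map of order $\ell$. This is all that Section~\ref{sec:deduce} uses.

The matching upper bound is the usual general position estimate. Polynomials of degree less than $2\ell$ realize arbitrary $1$-jets at any $\ell$ points. Up to scaling, the non-zero linear combinations of values and first derivatives at $\ell$ distinct points form a family of dimension $(2d+1)\ell-1$. By Sard's theorem none of them kills a generic $(2d+1)\ell$-tuple of such polynomials. On a small ball this tuple is an $\ell$-skew embedding, so $N^{\mathrm{sk}}(d,\ell)\le(2d+1)\ell$.
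\end{proof}

\end{document}
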